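\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ED}{\mathrm{ED}}
\newcommand{\SD}{\mathrm{DISJ}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\tM}{\tau_{\mathrm{MCF}}}
\newcommand{\tR}{\tau_{\mathrm{route}}}
\newcommand{\eps}{\epsilon}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tT}{\widetilde{\Theta}}

\title{A Short Proof of the Tight Topology Dependent Bounds\\ on Rounds of Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Langberg, Li and Rudra determined, on every network and up to polylogarithmic factors, how many rounds $k$ players need to solve set disjointness and element distinctness. We give a short proof of both theorems and of the two general lower bounds behind them.

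By the minimax theorem, it is enough to find one light Steiner tree, or one light system of paths, for each weighting of the edges. A greedy choice produces each of them: a maximal separated set of terminals for the tree, and a largest non-expanding set of terminals for the paths. No tree packing theorem, cut-matching game, spectral estimate or metric decomposition is needed. Along the way, the loss in the general flow bound drops from $O(\log^3k)$ to $O(\log^2k)$.
\end{abstract}

\section{Introduction}

This paper is about the time a network needs to evaluate a function of distributed inputs. We work in the model of Chattopadhyay, Langberg, Li and Rudra~\cite{CLLR17}. The network is a connected undirected graph $G=(V,E)$ that is known to all its nodes. Each member $u$ of a set $K\subseteq V$ of $k\ge2$ terminals holds a string $\vx_u\in\{0,1\}^n$, and every terminal must learn the value of $f:(\{0,1\}^n)^K\to\{0,1\}$. In one round, each edge carries one bit in each direction. For a constant $0<\eps<1/2$, let $R_\eps(f,G,K)$ be the least number of rounds of a public-coin protocol with error at most $\eps$. Let $R_0(f,G,K)$ be the deterministic complexity. The symbols $\tO$ and $\tT$ hide factors polylogarithmic in $n$ and $|V|$.

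Bounds valid on every topology were obtained for total communication in~\cite{CRR14,CR15}, and then for rounds in~\cite{CLLR17}. The hard direction for rounds is to show that a fast protocol forces $G$ to contain a good packing of shallow Steiner trees, or a good multicommodity flow. In~\cite{CLLR17} both objects are assembled from two-party flows in a time-expanded graph. The trees come from a Steiner packing theorem~\cite{LL04}, the extraction of short matchings from the packed trees, and repeated merging as in~\cite{MRS98}. The flow comes from a second max-flow argument, the cut-matching game~\cite{KRV09,OSVV08}, Cheeger's inequality and the mixing of random walks.

Later work on related problems offers other tools. Haeupler, Wajc and Zuzic~\cite{HWZ20,HWZ21} introduced \emph{moving cuts}, which formalize the simulation arguments of~\cite{PR00,DHK12}, and obtained them from the dual of a hop-bounded flow problem. Their key step is a theorem on general metrics that turns far-apart pairs into far-apart sets. For trees, Chuzhoy, Parter and Tan~\cite{CPT20} pack shallow spanning trees using a lemma that links the members of any vertex set by many short paths of constant congestion. Emdin, Guerraoui and Paramonov~\cite{EGP26} combine that lemma with time-expanded cuts and the Ford--Fulkerson theory of flows over time to get near-optimal broadcast schedules. They remark that the dual approach of~\cite{HWZ20} does not extend directly to shallow trees. Each of these routes rests on a substantial intermediate result, which leads us to ask:
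\begin{quote}
\textit{Do both bounds follow directly from the two-party simulation?}
\end{quote}
We show that they do.

\subsection{Overview of our results}

Set disjointness is the function $\SD_{K,n}=\bigvee_{i\in[n]}\bigwedge_{u\in K}\vx_u[i]$. Its complexity is governed by $\ST(G,K,\Delta)$, the value of the best fractional packing of Steiner trees of diameter at most $\Delta$. (Formal definitions are in Section~\ref{sec:prelims}.)

\begin{thm}[{\cite[Theorem 1]{CLLR17}}]\label{thm:disj}
For all $G$, $K$, $n$ and every constant $0\le\eps<1/2$,
\[R_\eps(\SD_{K,n},G,K)=\tT\left(\min_{\Delta\in[|V|]}\left(\frac{n}{\ST(G,K,\Delta)}+\Delta\right)\right).\]
\end{thm}

Element distinctness, $\ED_{K,n}$, equals $1$ when the $k$ inputs are pairwise different. Its complexity is governed by $\tM(G,K,n')$, the time needed for every terminal to send $n'/k$ units of flow to every terminal.

\begin{thm}[{\cite[Theorem 2]{CLLR17}}]\label{thm:ed}
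For all $G$, $K$, all $n\ge1+\log k$ and every constant $0<\eps<1/2$,
\[R_\eps(\ED_{K,n},G,K)=\tT\big(\tM(G,K,1)\big)\qquad\text{and}\qquad R_0(\ED_{K,n},G,K)=\tT\big(\tM(G,K,n)\big).\]
\end{thm}

Some condition on $n$ is necessary, because $\ED_{K,n}$ is constant when $2^n<k$. The proof in~\cite[Corollary 20]{CLLR17} assumes the stronger condition $n\ge1+2\lceil\log k\rceil$.

We also prove the two lower bounds of~\cite{CLLR17} for general $f$, as Theorems~\ref{thm:tree} and~\ref{thm:flow} below. The second one loses a factor $O(\log^2k)$ instead of $O(\log^3k)$, and it allows odd $k$. Finally, the two-terminal theorem~\cite[Theorem 4]{CLLR17} falls out with its constant $4$ replaced by $2$. Here $R^{(2)}_\eps(f)$ is the round complexity of $f$ on a single edge, and $\tR(G,\{a,b\},N)$ is the time needed to route $N$ bits from $a$ to $b$.

\begin{thm}\label{thm:two}
For every two-party function $f$, every $G$ and all distinct $a,b\in V$,
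\[\tR\big(G,\{a,b\},R^{(2)}_\eps(f)\big)\le2R_\eps(f,G,\{a,b\}).\]
\end{thm}

\subsection{Overview of our proof techniques}

Suppose that $f$ has a $\tau$-round protocol. Fix edge weights $y_e$ that sum to $1$, and give edge $e$ the length $1+\lfloor\lambda y_e\rfloor$. A path that is short in this metric has both few edges and small weight. If two sets of terminals are more than $2\tau$ apart, then Alice and Bob can simulate the protocol between them with at most $\lambda$ bits. They pay only for the edges near the first set. We apply this one fact at many scales $\lambda$.

For disjointness, every terminal of a well-separated set must pay for about $n$ bits out of its own ball. A maximal separated set therefore has $O(1+\lambda/n)$ members. Linking these sets across $\log k$ scales gives a light shallow tree.

For element distinctness, every large set of terminals must expand. Outside a largest non-expanding set, balls grow geometrically, so the remaining terminals are close to each other. Summing over scales gives a light system of short paths.

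The individual ingredients have precedents. The simulation is that of~\cite[Section 3]{CLLR17}, written symmetrically; its form for edge lengths is a local version of the moving cut lemma~\cite[Lemma 2.5]{HWZ21}. Rounding a dual solution to integer lengths at a suitable scale appears in~\cite{HWZ20} and in the theory of hop-constrained expanders~\cite{HRG22}. Halving the terminal set $\log k$ times is common to~\cite{MRS98,CLLR17,CPT20,EGP26}, and charging to disjoint balls is familiar from online Steiner tree~\cite{AA93}. Ball growing for uniform flows goes back to~\cite{LR99}, and deleting a maximal non-expanding set is a standard way to find expanders (see~\cite{Kri19}). Our upper bounds follow the plan of~\cite{CLLR17}, using randomized rounding~\cite{RT87}, random delays~\cite{LMR94} and two-phase routing~\cite{VB81}. Our contribution is the pair of direct arguments in Lemmas~\ref{lem:tree} and~\ref{lem:core}, which replace the machinery described above.

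The proofs of Theorems~\ref{thm:disj} and~\ref{thm:ed} quote four classical results: the minimax theorem, the two-party lower bound for disjointness, the rank bound, and Batcher's sorting network.

\subsection*{Organization of the paper}

Section~\ref{sec:prelims} fixes notation and records two standard tools. Section~\ref{sec:two} contains the simulation and Theorem~\ref{thm:two}. Theorem~\ref{thm:disj} is proved in Section~\ref{sec:tree} and Theorem~\ref{thm:ed} in Section~\ref{sec:flow}. A routine two-party reduction is left to Appendix~\ref{app:two}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notations}

We write $\log$ for $\log_2$. For a two-party function $g$, let $C_\eps(g)$ be the least worst-case number of bits in a public-coin protocol with error at most $\eps$ in which both parties learn the answer. For $\eps=0$ the protocol must be deterministic. We use two known bounds.
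\begin{itemize}
\item For each $0\le\eps<1/2$ there is a $\gamma=\gamma(\eps)>0$ such that two-party disjointness on $N$ coordinates has $C_\eps\ge\gamma N$ for all $N\ge1$~\cite{KS92,Raz92}.
\item $C_0(g)$ is at least the logarithm of the real rank of the matrix of $g$~\cite{MS82}.
\end{itemize}

Let $A,B\subseteq K$ be disjoint and nonempty. Give the inputs of $A$ to Alice and those of $B$ to Bob, and fix the other inputs to $\tilde\vx$. This turns $f$ into a two-party function $f_{A,B,\tilde\vx}$. When $f$, $G$, $K$ and $\eps$ are understood, we write
\[c(A,B)=\max_{\tilde\vx}C_\eps(f_{A,B,\tilde\vx}),\qquad\tau=R_\eps(f,G,K),\qquad L=\lceil\log k\rceil,\qquad D=8\tau L.\]
The hypotheses in~\cite{CLLR17} are lower bounds on $R^{(2)}_\eps$. Since $R^{(2)}_\eps\le C_\eps$, they imply the corresponding bounds on $c(A,B)$.

\subsection{Graph background}

\paragraph{Steiner tree packing.} A Steiner tree is a subtree of $G$ that contains $K$. Its diameter is the largest number of edges on a tree path between two terminals. The number $\ST(G,K,\Delta)$ is the maximum of $\sum_Tz_T$, where $z\ge0$ is indexed by the Steiner trees of diameter at most $\Delta$ and $\sum_{T\ni e}z_T\le1$ for every edge $e$.

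\paragraph{Multicommodity flow.} A \emph{slot} is a directed edge together with a round. A \emph{timed walk} either waits or crosses one edge in each round. The number $\tM(G,K,n')$, or $\tM(n')$ for short, is the least $\theta$ for which one can weight the $\theta$-round timed walks so that the walks from $u$ to $v$ have total weight $n'/k$ for all $u,v\in K$, and each slot carries weight at most $1$. Repeating a routing gives
\begin{equation}\label{eq:repeat}
\tM(n'')\le\lceil n''/n'\rceil\,\tM(n').
\end{equation}

\begin{claim}\label{cl:spread}
Suppose that a flow uses paths of at most $h$ edges and puts at most $C>0$ units on each directed edge. Then it can be routed in $\lceil C\rceil+h$ rounds.
\end{claim}
\begin{proof}
Release a $1/\lceil C\rceil$ fraction of the flow of each path in each of the first $\lceil C\rceil$ rounds, and never wait. A slot then receives at most a $1/\lceil C\rceil$ fraction of the flow on its edge.
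\end{proof}

\paragraph{Weightings.} A \emph{weighting} is a probability vector $y$ on $E$. The weight of an edge set $F$ is $y(F)=\sum_{e\in F}y_e$. Given $y$ and $\lambda>0$, let $d_\lambda$ be the shortest path metric for the edge lengths $1+\lfloor\lambda y_e\rfloor$. Each length is at least $1$ and at least $\lambda y_e$. Hence
\begin{equation}\label{eq:path}
d_\lambda(u,v)\le r\ \Longrightarrow\ \text{some $u$--$v$ path has at most $r$ edges and weight at most $r/\lambda$.}
\end{equation}
We use von Neumann's minimax theorem in the following form.

\begin{thm}[Minimax]\label{thm:minimax}
Let $\mathcal F\subseteq\mathbb R^E$ be finite. If for each weighting $y$ some $g\in\mathcal F$ has $\langle y,g\rangle\le\beta$, then some convex combination of the members of $\mathcal F$ has all coordinates at most $\beta$.
\end{thm}

\subsection{Schedules}

Both upper bounds consist of many \emph{jobs}. A job sends one bit through each slot of some set, and each bit depends only on what its sender knows from earlier rounds of that job.

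\begin{lemma}\label{lem:round}
Suppose that each job independently picks a random schedule within rounds $1,\dots,\theta$, and that the expected number of jobs using any given slot is at most $1$. Then a deterministic protocol performs all the jobs in $O(\theta\log(|V|\theta))$ rounds.
\end{lemma}
\begin{proof}
Fix a slot, and let job $i$ use it with probability $p_i$. The probability that at least $\kappa$ jobs use it is at most $\sum_{|I|=\kappa}\prod_{i\in I}p_i\le(\sum_ip_i)^\kappa/\kappa!\le1/\kappa!$. Choose $\kappa=O(\log(|V|\theta))$ so that $\kappa!$ exceeds the number $2|E|\theta$ of slots. Then for some choice of schedules, every slot is used fewer than $\kappa$ times. Fix this choice in advance and replace each round by $\kappa$ rounds.
\end{proof}

\section{The case of two parties}\label{sec:two}

The next lemma is the only place where the lower bounds look inside a protocol. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$.

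\begin{lemma}\label{lem:sim}
Let $A,B\subseteq K$ be nonempty, and let $A\subseteq S_0\subseteq S_1\subseteq\dots\subseteq S_{2\tau}\subseteq V\setminus B$. Then
\[c(A,B)\le\sum_{j=1}^{2\tau}e(S_{j-1},V\setminus S_j).\]
\end{lemma}
\begin{proof}
Fix $\tilde\vx$ and a $\tau$-round protocol for $f$. The \emph{view} of a node consists of its input, the public coins and the bits it has received. Alice and Bob maintain the following invariant: after round $t\le\tau$, Alice knows the views of the nodes in $S_{2\tau-t}$, and Bob knows those of the nodes in $V\setminus S_t$. This holds for $t=0$, since $S_{2\tau}$ avoids $B$ and $V\setminus S_0$ avoids $A$.

Consider round $t$. The sets $S_{2\tau-t+1}$ and $V\setminus S_{t-1}$ cover $V$, so every bit sent in this round can be computed by Alice or by Bob. Bob lacks only the bits sent from $S_{t-1}$ to $V\setminus S_t$. Alice lacks only the bits sent from $V\setminus S_{2\tau-t+1}$ to $S_{2\tau-t}$. Each sends the other the missing bits. The cost is the sum of the terms $j=t$ and $j=2\tau-t+1$, so over all rounds each term is paid once.

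At the end, Alice knows the outputs of $A\subseteq S_\tau$ and Bob knows the outputs of $B\subseteq V\setminus S_\tau$. The error is at most that of the original protocol.
\end{proof}

In particular, $\tau\ge1$ as soon as some $c(A,B)$ is positive.

\begin{cor}\label{cor:sim}
Fix a weighting $y$ and $\lambda>0$. Let $E_A$ be the set of edges with an endpoint within $d_\lambda$-distance $2\tau$ of $A$. If $d_\lambda(A,B)>2\tau$, then
\[c(A,B)\le\lambda\,y(E_A)\le\lambda.\]
\end{cor}
\begin{proof}
Put $\phi(v)=d_\lambda(A,v)$ and apply Lemma~\ref{lem:sim} with $S_j=\{v:\phi(v)\le j\}$. An edge $e=uv$ with $\phi(u)\le\phi(v)$ is counted in term $j$ exactly when $\phi(u)<j<\phi(v)$. Since $\phi(v)-\phi(u)\le1+\lfloor\lambda y_e\rfloor$, there are at most $\lambda y_e$ such $j$. There are none unless $e\in E_A$.
\end{proof}

Theorem~\ref{thm:two} is not needed later, but it is now immediate.

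\begin{proof}[Proof of Theorem~\ref{thm:two}]
Form the timed graph on $V\times\{0,\dots,2\tau\}$. For $1\le j\le2\tau$ it has a unit arc from $(u,j-1)$ to $(v,j)$ whenever $uv\in E$, and an infinite arc from $(v,j-1)$ to $(v,j)$ for every $v$. The source side of a finite cut between $(a,0)$ and $(b,2\tau)$ has nested layers $S_0\subseteq\dots\subseteq S_{2\tau}$, and the capacity of the cut is the sum in Lemma~\ref{lem:sim}. So every cut has capacity at least $C_\eps(f)\ge R_\eps^{(2)}(f)$. The integral max-flow min-cut theorem gives the routing.
\end{proof}

\section{Steiner Tree Packing Bounds}\label{sec:tree}

The general lower bound of this section is~\cite[Theorem 14]{CLLR17}. Recall that $D=8\tau\lceil\log k\rceil$.

\begin{thm}\label{thm:tree}
Suppose that $c(\{a\},\{b\})\ge n'>0$ for all distinct $a,b\in K$. Then $\ST(G,K,D)\ge n'/(2D)$. Consequently,
\[\min_{\Delta\in[|V|]}\left(\frac{n'}{\ST(G,K,\Delta)}+\Delta\right)\le3D=O\big(R_\eps(f,G,K)\log k\big).\]
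\end{thm}
\begin{proof}
By Lemma~\ref{lem:tree} below and Theorem~\ref{thm:minimax}, there is a distribution on Steiner trees of diameter at most $D$ under which each edge appears with probability at most $2D/n'$. Multiplying it by $n'/(2D)$ gives the packing. For the last claim take $\Delta=\min\{D,|V|\}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Under the hypothesis of Theorem~\ref{thm:tree}, for every weighting $y$ there is a Steiner tree of diameter at most $D$ and weight at most $2D/n'$.
\end{lemma}
\begin{proof}
For $0\le i<L$ put $\lambda_i=2^{i-1}n'$. Let $N_i$ be a maximal set of terminals whose pairwise $d_{\lambda_i}$-distances exceed $4\tau$. Let $N_L=K$.

We claim that $|N_i|\le2^i$. This is clear if $i=L$ or $|N_i|=1$. Otherwise each $a\in N_i$ is more than $2\tau$ away from another terminal, so Corollary~\ref{cor:sim} gives $n'\le\lambda_i\,y(E_{\{a\}})$. The balls of radius $2\tau$ around the members of $N_i$ are disjoint, so each edge lies in at most two of the sets $E_{\{a\}}$. Summing over $a$ gives $|N_i|\,n'\le2\lambda_i=2^in'$, as claimed. In particular, $N_0$ is a single terminal $r$.

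By maximality, every terminal is within $d_{\lambda_i}$-distance $4\tau$ of $N_i$. Using~\eqref{eq:path}, join each member of $N_{i+1}$ to $N_i$ by a path with at most $4\tau$ edges and weight at most $4\tau/\lambda_i$. The union of all these paths has weight at most
\[\sum_{i=0}^{L-1}2^{i+1}\cdot\frac{4\tau}{2^{i-1}n'}=\frac{16\tau L}{n'}=\frac{2D}{n'}.\]
Inside this union, every terminal is within $4\tau L=D/2$ edges of $r$. A breadth-first search tree of the union, rooted at $r$, is the required tree.
\end{proof}

\subsection{Steiner tree upper bounds}

\begin{lemma}\label{lem:disj-ub}
If $\Delta\in[|V|]$ and $p=\ST(G,K,\Delta)>0$, then $R_0(\SD_{K,n},G,K)=\tO(n/p+\Delta)$.
\end{lemma}
\begin{proof}
Take an optimal packing $z$, and note that $p\ge1$ because a single tree is a packing. Root all its trees at one terminal $r$ and prune them so that their leaves are terminals. They now have depth at most $\Delta$. Let $q=\lceil n/p\rceil\le n$.

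Job $i\in[n]$ picks a tree $T$ with probability $z_T/p$ and an independent uniform delay $\sigma\in[q]$. In round $\sigma+\Delta-h$, each node of $T$ at depth $h\ge1$ sends its parent the AND of its own $i$th bit and the bits from its children. (A non-terminal uses $1$ as its own bit.) Thus $r$ learns $\bigwedge_u\vx_u[i]$.

A given edge lies in $T$ with probability at most $1/p$. Once $T$ is chosen, at most one delay makes the job use a given slot. So the expected load of a slot is at most $n/(pq)\le1$, and Lemma~\ref{lem:round} applies with $\theta=q+\Delta$. Finally, $r$ sends the answer down one tree in $\Delta$ rounds.
\end{proof}

\subsection{The tight bound}

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
The upper bound is Lemma~\ref{lem:disj-ub}. For the lower bound, give the all-ones string to every terminal other than $a$ and $b$. What remains is two-party disjointness, so Theorem~\ref{thm:tree} applies with $n'=\gamma n$.
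\end{proof}

\section{Multicommodity flow type bounds}\label{sec:flow}

\subsection{Sorting networks to protocols}

We use Batcher's theorem~\cite{Bat68}: $k$ items can be sorted by a fixed sequence of $O(\log^2k)$ layers, each consisting of comparators on disjoint pairs of positions.

\begin{lemma}\label{lem:ed-ub}
For all $n\ge1$ we have $R_0(\ED_{K,n},G,K)=\tO(\tM(n))$.
\end{lemma}
\begin{proof}
Let $\theta=\tM(n)$. Any two terminals are at most $\theta$ edges apart, and Claim~\ref{cl:spread} applied to shortest paths gives $\theta\le nk+|V|$. An optimal routing defines a random timed walk $W_{uv}$ from $u$ to $v$ for all $u,v\in K$.

Fix a permutation $\pi$ of $K$, and suppose that each $u$ must send $n$ bits to $\pi(u)$. Treat each bit as a job. It picks a uniform $w\in K$, follows a sample of $W_{uw}$ for $\theta$ rounds, and then follows a sample of $W_{w\pi(u)}$ for $\theta$ rounds. In each half, the expected number of bits travelling from any given terminal to any other is $n/k$. So each slot has expected load at most $1$, and Lemma~\ref{lem:round} delivers all the bits in $\tO(\theta)$ rounds.

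Now run Batcher's network with one position at each terminal. A layer costs one permutation: partners exchange their strings, and each keeps the smaller or the larger one as prescribed. After the sort, one cyclic shift lets each terminal but the last compare its string with its successor's. The results are combined and announced along a breadth-first search tree in $2\theta$ rounds.
\end{proof}

\subsection{The lower bound}

Let $m=\lfloor k/2\rfloor$. For even $k$, the hypothesis of the next theorem is implied by that of~\cite[Theorem 19]{CLLR17}, with the same $n'$.

\begin{thm}\label{thm:flow}
Let $n'>0$. Suppose that $c(A,B)\ge n'(|A|+|B|-m)$ for all disjoint nonempty $A,B\subseteq K$ of size at most $m$. Then
\[\tM(G,K,n')=O\big(R_\eps(f,G,K)\log^2k\big).\]
\end{thm}

The proof rests on the fact that, at every scale, all but a few terminals are close together.

\begin{lemma}\label{lem:core}
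Assume the hypothesis of Theorem~\ref{thm:flow}. Let $y$ be a weighting, let $s\in[k]$, and put $\lambda=n's/12$. Then there is a set $Z\subseteq K$ with $|Z|\le s/6$ such that $d_\lambda(u,v)\le D$ for all $u,v\in K\setminus Z$.
\end{lemma}
\begin{proof}
For $X\subseteq K$, let $X^+$ be the set of terminals within $d_\lambda$-distance $2\tau$ of $X$. Let $Z\subseteq K$ be a largest set with $|Z|\le m$ and $|Z^+|\le\frac32|Z|$; the empty set qualifies. Then
\begin{equation}\label{eq:expand}
|X^+|>\tfrac32|X|\qquad\text{whenever }|Z|<|X|\le k/2.
\end{equation}

First we bound $|Z|$. Suppose that $Z$ is nonempty. Since $|K\setminus Z^+|\ge2m-\frac32|Z|\ge m-\frac12|Z|>0$, we can pick $B\subseteq K\setminus Z^+$ with $m-\frac12|Z|\le|B|\le m$. The hypothesis and Corollary~\ref{cor:sim} give $\frac12n'|Z|\le c(Z,B)\le\lambda$. Hence $|Z|\le s/6\le k/6$.

Next let $v\in K\setminus Z$, and set $X_0=\{v\}$ and $X_{j+1}=X_j^+$. As long as $|X_j|\le k/3$, we may apply~\eqref{eq:expand} to $X_j\cup Z$, which gives
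\[|X_{j+1}\setminus Z|\ \ge\ |(X_j\cup Z)^+|-|Z^+|\ >\ \tfrac32|X_j\cup Z|-\tfrac32|Z|\ =\ \tfrac32|X_j\setminus Z|.\]
Since $(3/2)^{2L-1}>k/3$, it follows that $|X_{2L-1}|>k/3$. Either this set already has more than $k/2$ members, or~\eqref{eq:expand} applies to it. In both cases $|X_{2L}|>k/2$.

So each terminal outside $Z$ is within distance $4\tau L=D/2$ of a strict majority of the terminals. Any two such majorities intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Fix a weighting $y$. For each unordered pair of terminals, let $\delta(u,v)$ be the least weight of a $u$--$v$ path with at most $D$ edges ($\infty$ if there is none). For $s\in[k]$, the set $Z$ of Lemma~\ref{lem:core} has at most $s-1$ members. By~\eqref{eq:path}, at most $(s-1)k$ pairs therefore have $\delta(u,v)>12D/(n's)$. List the values of $\delta$ in decreasing order and cut the list into consecutive groups of $k$. Every value in the $s$th group is at most $12D/(n's)$, so
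\[\sum_{\{u,v\}}\delta(u,v)\le k\sum_{s=1}^k\frac{12D}{n's}\le\frac{k}{n'}\,C,\qquad\text{where }C=12D(1+\ln k).\]

Call a choice of one path with at most $D$ edges for each pair a \emph{path system}. Apply Theorem~\ref{thm:minimax} to the vectors that count how many paths of a system use each edge. This gives a random path system in which each edge lies on at most $kC/n'$ paths in expectation. Send $n'/k$ units in both directions along each path, and average over the distribution. The resulting flow meets all the demands and puts at most $C$ units on each directed edge. By Claim~\ref{cl:spread}, $\tM(n')\le\lceil C\rceil+D=O(\tau\log^2k)$.
\end{proof}

\subsection{Bounds for $\ED$}

\begin{proof}[Proof of Theorem~\ref{thm:ed}]
The deterministic upper bound is Lemma~\ref{lem:ed-ub}. For $\eps>0$, first map the inputs to $b=\lceil\log(k^2/\eps)\rceil$ bits by a public uniformly random function. This creates a new collision with probability at most $\eps$. Lemma~\ref{lem:ed-ub} and~\eqref{eq:repeat} then give $\tO(\tM(b))=\tO(\tM(1))$ rounds.

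For the lower bounds, note that $\min\{|A|,|B|\}\ge|A|+|B|-m$ when $|A|,|B|\le m$. By Lemma~\ref{lem:ed-two}, Theorem~\ref{thm:flow} applies with $n'=\gamma$ when $\eps>0$, and with $n'=n/(1+\log k)$ when $\eps=0$. By~\eqref{eq:repeat},
\[\tM(1)\le\tO\big(R_\eps(\ED_{K,n},G,K)\big)\qquad\text{and}\qquad\tM(n)\le\tO\big(R_0(\ED_{K,n},G,K)\big).\qedhere\]
\end{proof}

\appendix
\section{Two-party bounds for element distinctness}\label{app:two}

The block construction below is the one in the appendix of~\cite{CLLR17}. We use it for the randomized bound as well.

\begin{lemma}\label{lem:ed-two}
Let $f=\ED_{K,n}$ with $n\ge1+\log k$. Let $A,B\subseteq K$ be disjoint and nonempty, and put $\mu=\min\{|A|,|B|\}$. Then $c(A,B)\ge\gamma\mu$ for $0<\eps<1/2$, and $c(A,B)\ge\mu n/(1+\log k)$ for $\eps=0$.
\end{lemma}
\begin{proof}
Choose distinct $a_1,\dots,a_\mu\in A$ and $b_1,\dots,b_\mu\in B$, and give the other $k-2\mu$ terminals fixed distinct strings. Let $q=2+\lfloor2^n/k\rfloor\ge4$. Since $\mu\le k/2$ and $k\le2^{n-1}$, we have $\mu q\le2\mu+2^{n-1}\le2^n-(k-2\mu)$. So the unused strings contain disjoint blocks $Q_1,\dots,Q_\mu$ of size $q$. Restrict the inputs of $a_i$ and $b_i$ to $Q_i$. The function becomes $\bigwedge_i[\vx_{a_i}\ne\vx_{b_i}]$.

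Its matrix is the $\mu$th tensor power of the $q\times q$ matrix with zeros on the diagonal and ones elsewhere, which is nonsingular. The rank bound gives
\[C_0\ge\mu\log q\ge\mu(n-\log k)\ge\frac{\mu n}{1+\log k}.\]

For $\eps>0$, let Alice and Bob hold subsets of $[\mu]$. Each uses the first string of $Q_i$ when $i$ is in his or her set. Otherwise Alice uses the second string and Bob uses the third. The function equals $1$ exactly when the two sets are disjoint, so $C_\eps\ge\gamma\mu$.
\end{proof}

\end{document}
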